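\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\seteq}{\mathrel{\mathop:}=}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spover}{\overline{\dim}_{\mathsf{sp}}}
\newcommand{\spunder}{\underline{\dim}_{\mathsf{sp}}}
\newcommand{\cgover}{\overline{\dim}_{\mathsf{cg}}}
\newcommand{\cgunder}{\underline{\dim}_{\mathsf{cg}}}

\title{Conformal growth and the spectral dimension \\ via exponential bump functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

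\begin{document}
\maketitle

\begin{abstract}
J.~R.~Lee proved that the spectral dimension of a unimodular random graph is almost surely at most its conformal growth exponent, provided that the degree of the root has finite moments of all orders. We give a short proof, for both the upper and the lower exponents. It attaches an explicit bump function to each vertex and works directly on the infinite graph, with no use of amenability, finite approximations, or random partitions.

The same argument shows that a single finite moment of order $q>1$ suffices, at the cost of a factor $q/(q-1)$ in the bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Benjamini and Schramm \cite{BS01} showed that a distributional limit of finite planar graphs of bounded degree is almost surely recurrent. Gurel-Gurevich and Nachmias \cite{GN13} extended this to limits in which the degree of the root has exponential tails, a class that includes the uniform infinite planar triangulation (UIPT) \cite{AS03}. Both proofs take their geometry from circle packings.

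Lee \cite{Lee21} proposed an intrinsic substitute for a circle packing: one reweights the vertices, keeping the expected area per vertex fixed, so as to make the growth of balls as slow as possible. His main theorem says that the resulting growth exponent bounds the spectral dimension. It implies, for example, that the UIPT has spectral dimension at most two, and it has analogous consequences for limits of sphere packings in higher dimensions \cite{Lee18}. Our purpose is to give a short, self-contained proof of this theorem.

\subsection{Conformal weights and the spectral dimension}

Let $G$ be a connected, locally finite graph. Given $\omega : V(G) \to [0,\infty)$, assign the length $\frac12(\omega(x)+\omega(y))$ to each edge $\{x,y\}$. We write $\dist_\omega$ for the induced path pseudometric and $B_\omega(x,R)$ for its closed balls.

A \emph{conformal metric} on a unimodular random graph $(G,\rho)$ is a random weight $\omega$, coupled with $(G,\rho)$ so that the triple $(G,\omega,\rho)$ is unimodular (see Section~\ref{sec:prelim}). It is \emph{normalized} if $\E[\omega(\rho)^2]=1$. The \emph{upper and lower conformal growth exponents} are
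\begin{align*}
\cgover(G,\rho) &\seteq \inf_\omega \limsup_{R\to\infty} \frac{\log \|\# B_\omega(\rho,R)\|_{L^\infty}}{\log R}\,, &
\cgunder(G,\rho) &\seteq \inf_\omega \liminf_{R\to\infty} \frac{\log \|\# B_\omega(\rho,R)\|_{L^\infty}}{\log R}\,,
\end{align*}
where $\omega$ ranges over normalized conformal metrics. These two numbers depend only on the law of $(G,\rho)$.

\medskip
\noindent{\bf The spectral dimension.}
Let $p_T(x,y)$ denote the $T$-step transition probabilities of the simple random walk on $G$. The \emph{upper and lower spectral dimensions}, which do not depend on the vertex $x$, are
\begin{align*}
\spover(G) &\seteq \limsup_{n\to\infty} \frac{-2\log p_{2n}(x,x)}{\log n}\,, &
\spunder(G) &\seteq \liminf_{n\to\infty} \frac{-2\log p_{2n}(x,x)}{\log n}\,.
\end{align*}
A random variable $X\geq 0$ has \emph{negligible tails} if $\Pr[X>n]$ decays faster than every power of $n$, or equivalently, if all its moments are finite.

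\begin{theorem}[{\cite[Thm.~1.2]{Lee21}}]\label{thm:main}
Let $(G,\rho)$ be a unimodular random graph whose root degree has negligible tails. With probability one,
\[
\spover(G) \leq \cgover(G,\rho) \qquad\text{and}\qquad \spunder(G) \leq \cgunder(G,\rho)\,.
\]
\end{theorem}

This follows from the next statement by sending $q\to\infty$ along the integers.

\begin{theorem}\label{thm:moment}
Let $(G,\rho)$ be a unimodular random graph with $\E[\deg_G(\rho)^q]<\infty$ for some $q\in(1,\infty)$. With probability one,
\[
\spover(G) \leq \frac{q}{q-1}\,\cgover(G,\rho) \qquad\text{and}\qquad \spunder(G) \leq \frac{q}{q-1}\,\cgunder(G,\rho)\,.
\]
\end{theorem}

\subsection{The heat kernel at a single scale}

Theorem~\ref{thm:moment} is obtained by applying the Borel--Cantelli lemma to an estimate that involves only one radius.

\begin{theorem}\label{thm:scale}
Let $\omega$ be a normalized conformal metric on a unimodular random graph $(G,\rho)$, and suppose that $|B_\omega(\rho,R)|\leq K$ almost surely, for some numbers $R>0$ and $K\geq 3$. Then for every $q\in(1,\infty)$, $\delta>0$, and integer $T\geq 1$,
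\[
\Pr\left[p_{2T}(\rho,\rho) < \frac{\delta}{4K}\right]
\leq \|\deg_G(\rho)\|_{L^q}\left(\delta + 4T\left(\frac{16\log K}{R}\right)^{2-2/q}\right).
\]
\end{theorem}

Let us outline the proof. By Cauchy--Schwarz, it is enough to show that the walk is likely to be in $B_\omega(\rho,R)$ at time $T$. To this end, we attach to each vertex $x$ a unit vector $\Phi_x\in\ell^2(V(G))$ supported in $B_\omega(x,R/2)$, so that vertices at distance more than $R$ receive orthogonal vectors. We take $\Phi_x$ proportional to a truncated exponential of the distance from $x$. The slope of an exponential is proportional to its value, and for this reason the map $x\mapsto\Phi_x$ is $O(\frac{\log K}{R})$-Lipschitz, however irregular the volumes of balls may be. Since $\Phi$ is defined by a formula, the Mass-Transport Principle applies to it. It shows that the mean squared displacement of $\Phi$ along the walk is the expected Dirichlet energy of a single finitely supported function, and such an energy grows at most linearly in $T$.

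\subsection{Discussion and related work}

The proof in \cite[\S 3--4]{Lee21} first shows that a finite growth exponent forces invariant amenability, and then uses hyperfiniteness to approximate $(G,\rho)$ by finite graphs. Padded random partitions of these graphs are turned into families of disjoint capacitors, with separate care for vertices of large degree or large weight. The capacitors give bounds on return probabilities, which are finally passed to the limit. Lemmas~\ref{lem:bump} and~\ref{lem:escape} below take the place of these constructions. The two concluding steps, Cauchy--Schwarz and Borel--Cantelli, are standard and occur in Lee's proof as well. His method also gives eigenvalue bounds, and it avoids the factor $\log K$ for uniformly decomposable graphs, which matters for his recurrence criterion. We do not reprove those results.

\medskip
\noindent{\bf Markov type.}
Linear growth of the mean squared displacement in Hilbert space is Ball's Markov type inequality \cite{Ball92}, and we use its usual spectral proof. Diffusive bounds in a reweighted metric are established in \cite[\S 5]{Lee21} and \cite{Lee23}, and the latter paper also bounds the spectral dimension in terms of speed and volume. Those arguments restrict the walk to finite clusters and then invoke Bourgain's embedding theorem, under growth assumptions on the \emph{graph} metric that are absent from Theorem~\ref{thm:main}.

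The closest antecedent of Lemma~\ref{lem:escape} is a lemma of Peres and Zheng \cite[Lem.~3.1]{PZ20}, who confine a random walk on a group by applying Markov type to the translates of one test function. Recently, Li, Liu, and Peres \cite[\S 4.1]{LLP26} used a translation-covariant family of localized voltages to confine the walk on a component of the uniform spanning forest, and deduced lower bounds on its return probabilities.

\medskip
\noindent{\bf Bump functions.}
Slowly varying families of locally supported unit vectors are the subject of Yu's property~A \cite{Yu00}. Tessera \cite{Tes08} constructed equivariant families with the Lipschitz bound that we need, when balls of equal radius have comparable volumes. Hilbert space embeddings at one scale that lose the logarithm of a volume ratio can also be built from random partitions, and Ganguly, Lee, and Peres \cite{GLP17} used them to bound the speed of random walks. The use of exponential test functions to relate growth and spectrum goes back at least to Brooks \cite{Bro81}. Lemma~\ref{lem:bump} is an explicit construction in this tradition that requires only an upper bound on volumes.

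\subsection{Preliminaries}\label{sec:prelim}

Graphs are simple, connected, and locally finite, and have at least one edge. We write $x\sim y$ for adjacency. For $S\subseteq V(G)$, put $\deg_G(S)\seteq\sum_{x\in S}\deg_G(x)$ and $p_T(x,S)\seteq\sum_{y\in S}p_T(x,y)$.

The unweighted $\ell^2$ norm is denoted by $\|\cdot\|_2$. We use $\ell^2(G)$ for the Hilbert space with inner product $\langle f,g\rangle_G\seteq\sum_x\deg_G(x)f(x)g(x)$ and norm $\|\cdot\|_G$. The transition operator $P$ of the walk is a self-adjoint contraction on $\ell^2(G)$. Therefore
\begin{equation}\label{eq:return}
\deg_G(x)\,p_{2T}(x,x)=\|P^T\1_x\|_G^2\,,
\end{equation}
and $p_{2T}(x,x)$ is non-increasing in $T$.

\medskip
\noindent{\bf Mass transport.}
A random triple $(G,\omega,\rho)$ is \emph{unimodular} \cite{AL07} if it satisfies the Mass-Transport Principle:
\begin{equation}\label{eq:mtp}
\E\sum_{x\in V(G)}F(\rho,x)=\E\sum_{x\in V(G)}F(x,\rho)
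\end{equation}
whenever $F(x,y)=F(G,\omega,x,y)$ is a nonnegative Borel function of the isomorphism class of $(G,\omega,x,y)$. Unimodularity of $(G,\rho)$ is defined in the same way, without $\omega$.

Suppose that $|B_\omega(\rho,R)|\leq K$ almost surely. For $F(x,y)=\1\{|B_\omega(y,R)|>K\}$, the right side of \eqref{eq:mtp} vanishes, hence so does the left. Thus, almost surely,
\begin{equation}\label{eq:everywhere}
|B_\omega(x,R)|\leq K\qquad\forall x\in V(G)\,.
\end{equation}
All transports below are taken to be zero on weighted graphs that violate \eqref{eq:everywhere}.

\section{Bump functions and the speed of the random walk}

\subsection{Exponential bumps}

The first lemma is deterministic.

\begin{lemma}\label{lem:bump}
Let $R>0$ and $K\geq 3$, and let $(V,\dist)$ be a pseudometric space in which every closed ball $B(x,R)$ has at most $K$ points. For $x,z\in V$, define
\[
g_x(z)\seteq\max\left\{K^{1-2\,\dist(x,z)/R}-1,\ 0\right\},\qquad \Phi_x\seteq\frac{g_x}{\|g_x\|_2}\,.
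\]
Then $\Phi_x$ is a nonnegative unit vector supported in $B(x,R/2)$, and
\[
\|\Phi_x-\Phi_y\|_2\leq\frac{16\log K}{R}\,\dist(x,y)\qquad\forall x,y\in V\,.
\]
\end{lemma}

\begin{proof}
The function $g_x$ vanishes outside $B(x,R/2)$. Its peak alone dominates the indicator of $B(x,R)$ in norm:
\begin{equation}\label{eq:peak}
\|\1_{B(x,R)}\|_2\leq\sqrt K\leq K-1=g_x(x)\leq\|g_x\|_2\,.
\end{equation}
In particular, $\Phi_x$ is well defined.

Fix $x,y\in V$ and set $\beta\seteq 2(\log K)/R$. Consider a point $z$ with $\dist(x,z)\leq\dist(y,z)$. If $z\notin B(x,R)$, then $g_x(z)=g_y(z)=0$. Otherwise, the triangle inequality gives
\[
0\leq g_x(z)-g_y(z)\leq Ke^{-\beta\,\dist(x,z)}\left(1-e^{-\beta\,\dist(x,y)}\right)\leq\beta\,\dist(x,y)\left(g_x(z)+1\right).
\]
The remaining points $z$ are handled symmetrically, so that pointwise on $V$,
\[
|g_x-g_y|\leq\beta\,\dist(x,y)\left(g_x+\1_{B(x,R)}+g_y+\1_{B(y,R)}\right).
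\]
We may assume that $\|g_x\|_2\geq\|g_y\|_2$. Taking norms and using \eqref{eq:peak} yields $\|g_x-g_y\|_2\leq 4\beta\,\dist(x,y)\,\|g_x\|_2$. Hence
\[
\|\Phi_x-\Phi_y\|_2\leq\frac{\|g_x-g_y\|_2}{\|g_x\|_2}+\frac{\|g_x\|_2-\|g_y\|_2}{\|g_x\|_2}\leq\frac{2\|g_x-g_y\|_2}{\|g_x\|_2}\leq 8\beta\,\dist(x,y)\,.\qedhere
\]
\end{proof}

\subsection{Markov type via mass transport}

We now use these vectors to confine the walk.

\begin{lemma}\label{lem:escape}
Under the assumptions of Theorem~\ref{thm:scale}, and with $L\seteq 16(\log K)/R$,
\[
\E\left[1-p_T\big(\rho,B_\omega(\rho,R)\big)\right]\leq 2T\,\|\deg_G(\rho)\|_{L^q}\,L^{2-2/q}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:everywhere}, Lemma~\ref{lem:bump} applies almost surely to $(V(G),\dist_\omega)$. Note that $\Phi_x(z)$ is a Borel function of the isomorphism class of $(G,\omega,x,z)$. For integers $t\geq 1$, define
\[
D_t\seteq\E\Big[\deg_G(\rho)\sum_y p_t(\rho,y)\,\|\Phi_\rho-\Phi_y\|_2^2\Big].
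\]
If $y\notin B_\omega(\rho,R)$, then $\Phi_\rho$ and $\Phi_y$ have disjoint supports, so $\|\Phi_\rho-\Phi_y\|_2^2=2$. Since $\deg_G(\rho)\geq 1$,
\begin{equation}\label{eq:lower}
2\,\E\left[1-p_T\big(\rho,B_\omega(\rho,R)\big)\right]\leq D_T\,.
\end{equation}

Next, apply \eqref{eq:mtp} to the transport
\[
F(x,z)\seteq\deg_G(x)\sum_y p_t(x,y)\left(\Phi_x(z)-\Phi_y(z)\right)^2.
\]
The expected mass leaving $\rho$ is $D_t$. The mass entering $\rho$ depends only on the function $f(x)\seteq\Phi_x(\rho)$, which is supported in the finite set $B_\omega(\rho,R/2)$. We obtain
\[
D_t=\E\sum_{x,y}\deg_G(x)\,p_t(x,y)\left(f(x)-f(y)\right)^2=2\,\E\left\langle f,(I-P^t)f\right\rangle_G\,,
\]
where the second equality uses reversibility. Since $1-\lambda^T\leq T(1-\lambda)$ for $\lambda\in[-1,1]$, the spectral theorem gives $I-P^T\preceq T(I-P)$ on $\ell^2(G)$. Therefore
\begin{equation}\label{eq:markov}
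D_T\leq T D_1\,.
\end{equation}

It remains to estimate $D_1$. Let $h(x)\seteq\min\{1,L^2\omega(x)^2\}$. If $x\sim y$, then $\dist_\omega(x,y)\leq\max\{\omega(x),\omega(y)\}$. As $\Phi$ is $L$-Lipschitz and takes values in the nonnegative unit vectors,
\[
\|\Phi_x-\Phi_y\|_2^2\leq\min\left\{2,L^2\dist_\omega(x,y)^2\right\}\leq 2\left(h(x)+h(y)\right).
\]
Using \eqref{eq:mtp} with $F(x,y)=h(x)\1\{x\sim y\}$, and then H\"older's inequality together with $0\leq h\leq 1$, we find
\[
D_1\leq 2\,\E\sum_{y\sim\rho}\left(h(\rho)+h(y)\right)=4\,\E\left[\deg_G(\rho)\,h(\rho)\right]\leq 4\,\|\deg_G(\rho)\|_{L^q}\left(\E\,h(\rho)\right)^{1-1/q}.
\]
Finally, $\E\,h(\rho)\leq L^2$ because $\omega$ is normalized. Combine this with \eqref{eq:lower} and \eqref{eq:markov}.
\end{proof}

\section{Conformal growth and return probabilities}

\subsection{The on-diagonal lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
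Write $B\seteq B_\omega(\rho,R)$. By Cauchy--Schwarz and \eqref{eq:return},
\[
\big(\deg_G(\rho)\,p_T(\rho,B)\big)^2=\langle P^T\1_\rho,\1_B\rangle_G^2\leq\deg_G(\rho)\,p_{2T}(\rho,\rho)\,\deg_G(B)\,.
\]
Hence $p_{2T}(\rho,\rho)\geq p_T(\rho,B)^2/\deg_G(B)$, and so
\[
\Pr\left[p_{2T}(\rho,\rho)<\frac{\delta}{4K}\right]\leq\Pr\left[\deg_G(B)>\frac K\delta\right]+\Pr\left[1-p_T(\rho,B)>\frac12\right].
\]
We bound both terms by Markov's inequality. For the first, \eqref{eq:mtp} with $F(x,y)=\deg_G(x)\1\{\dist_\omega(x,y)\leq R\}$ gives
\[
\E[\deg_G(B)]=\E\left[\deg_G(\rho)\,|B|\right]\leq K\,\|\deg_G(\rho)\|_{L^q}\,,
\]
so that term is at most $\delta\,\|\deg_G(\rho)\|_{L^q}$. By Lemma~\ref{lem:escape}, the second term is at most $4T\,\|\deg_G(\rho)\|_{L^q}\,L^{2-2/q}$.
\end{proof}

\begin{remark}[Exponential tails]
If $\deg_G(\rho)$ has exponential tails, then $\|\deg_G(\rho)\|_{L^q}\leq O(q)$. For $R\geq 3$, the choice $q=\log R$ in Theorem~\ref{thm:scale} gives
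\[
\Pr\left[p_{2T}(\rho,\rho)<\frac{\delta}{4K}\right]\leq C\log R\left(\delta+\frac{T(\log K)^2}{R^2}\right),
\]
where $C$ depends only on the law of the degree. When $K$ is polynomial in $R$, the corrections are thus polylogarithmic, as in \cite[\S 4.2]{Lee21}.
\end{remark}

\subsection{Bounding the spectral dimension}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
We treat the two inequalities together; each is trivial if its right side is infinite. Fix a number $d>\cgunder(G,\rho)$, and note that $d>0$. By definition, there are a normalized conformal metric $\omega$ and radii $R_k\geq 2^k$ such that, for all large $k$,
\[
|B_\omega(\rho,R_k)|\leq R_k^d\quad\text{almost surely.}
\]
If also $d>\cgover(G,\rho)$, we choose $\omega$ so that this holds with $R_k=2^k$.

Let $\theta\seteq 1-1/q$ and $\e\in(0,2\theta)$. For large $k$, apply Theorem~\ref{thm:scale} with
\[
R=R_k,\qquad K=R_k^d,\qquad\delta=R_k^{-\e},\qquad T=T_k\seteq\left\lceil R_k^{2\theta-\e}\right\rceil.
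\]
This yields
\[
\Pr\left[p_{2T_k}(\rho,\rho)<\tfrac14R_k^{-d-\e}\right]\leq O\left(R_k^{-\e}(\log R_k)^2\right),
\]
which is summable in $k$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:subseq}
\limsup_{k\to\infty}\frac{-2\log p_{2T_k}(\rho,\rho)}{\log T_k}\leq\frac{2(d+\e)}{2\theta-\e}\,.
\end{equation}
In particular, the right side of \eqref{eq:subseq} bounds $\spunder(G)$.

When $R_k=2^k$, we have $\log T_k/\log T_{k-1}\to 1$. Moreover, for $T_{k-1}<n\leq T_k$, monotonicity of the even return probabilities gives
\[
\frac{-2\log p_{2n}(\rho,\rho)}{\log n}\leq\frac{-2\log p_{2T_k}(\rho,\rho)}{\log T_{k-1}}\,.
\]
In this case the right side of \eqref{eq:subseq} therefore bounds $\spover(G)$ as well.

These almost sure conclusions concern $G$ alone, and no longer involve $\omega$. We may thus let $\e\to 0$, and let $d$ decrease to the relevant growth exponent, along countable sequences. Since $1/\theta=q/(q-1)$, this proves Theorem~\ref{thm:moment}, and with it Theorem~\ref{thm:main}.
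\end{proof}

\end{document}
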